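\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\renewcommand\theMainCorollary{\theMainTheorem\arabic{MainCorollary}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Sn{\mathfrak S_n}
\newcommand\An{\mathfrak A_n}
\renewcommand\H{\mathscr H}
\newcommand\R{\mathscr R}
\newcommand\HSn{\H_\xi(\Sn)}
\newcommand\HAn{\H_\xi(\An)}
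\newcommand\RSn{\R_e(\Sn)}
\newcommand\RAn{\R_e(\An)}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\sgn{\mathtt{sgn}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Char{char}
\DeclareMathOperator\tr{tr}

\begin{document}
\title{Gradings on alternating Hecke algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over every field of characteristic different from~$2$ and for
every parameter, the alternating Hecke algebra is the fixed-point subalgebra
of an explicit homogeneous involution of the quiver Hecke algebra of~$\Sn$.
In particular, it is $\Z$-graded. The involution is a quadratic twist of the
graded sign map. Over an arbitrary field, we determine exactly the blocks
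for which the alternating Hecke algebra is isomorphic to the untwisted
algebra. This corrects and completes a theorem of Boys and Mathas. In
characteristic~$2$ we determine the blocks on which a KLR grading can be made
to restrict to the alternating subalgebra. For the group algebra these are
the blocks of odd weight or of weight zero.
\end{abstract}

\maketitle

\section*{Introduction}

Brundan and Kleshchev~\cite{BK} and Rouquier~\cite{Rou} proved that the
Iwahori-Hecke algebra $\HSn$ over a field $F$ is isomorphic to a $\Z$-graded
algebra, the cyclotomic quiver Hecke algebra $\RSn$. This algebra depends on
$\xi\in F^\times$ only through its \textbf{quantum characteristic}~$e$, the
least positive integer for which $[e]=1+\xi+\dots+\xi^{e-1}$ vanishes, or
$\infty$ if there is none. Their theorem needs no hypothesis on~$F$. The
purpose of this paper is to find the corresponding theorem for the
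alternating group~$\An$. We assume throughout that $n\ge2$.

The alternating Hecke algebra $\HAn$, which goes back to
Mitsuhashi~\cite{Mit}, is the subalgebra of $\HSn$ fixed by Goldman's
involution~$\#$. It equals $F\An$ when $\xi=1$ and $\Char F\ne2$. The algebra
$\RSn$ has a homogeneous involution $\sgn$~\cite{KMR}, with fixed-point
subalgebra $\RAn$. The main theorem of Boys and Mathas~\cite[Theorem~A]{BM}
asserts that $\HAn\cong\RAn$ provided that $\Char F\ne2$, that $e\ne2$ and,
if $e>3$, that $\xi$ and $[3]$ are squares in~$F$.

These two square roots turn out to be insufficient: the assertion fails for
$\F_{13}\mathfrak A_5$. Example~\ref{Ex:A5} verifies this and locates the gap
in the proof. On the other hand, no square roots at all are needed to grade
$\HAn$, as long as $\sgn$ is suitably twisted.

Let $I=\Z/e\Z$, with $I=\Z$ if $e=\infty$. The blocks $\H_\alpha$ of $\HSn$
and $\R_\alpha$ of $\RSn$ are labelled by the residue contents
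$\alpha=\sum_{i\in I}a_i\alpha_i$ of the partitions of~$n$, where $a_i$ is the
number of nodes of residue~$i$. The \textbf{weight} $w$ of $\alpha$ is the
common $e$-weight of the partitions with this content. Put
$\alpha'=\sum_ia_i\alpha_{-i}$ and $\gamma=\{\alpha,\alpha'\}$. The two
involutions preserve $\H_\gamma=\H_\alpha+\H_{\alpha'}$ and
$\R_\gamma=\R_\alpha+\R_{\alpha'}$, and we write $\HAn_\gamma$ and
$\RAn_\gamma$ for their fixed points. If $e>2$ then the identity of $\RSn$ is
a sum of two idempotents $1_+$ and $1_-$ that are interchanged by~$\sgn$; see
\S\ref{S:KLR}. For $d\in F^\times$ let $\sgn_d$ be conjugation by $1_++d1_-$
followed by~$\sgn$. For all $e$ let $\sgn_1=\sgn$. Finally, if
$\alpha=\alpha'$ define
\[
  d_\alpha=\prod_{k\ge1,\ 2k+1<e}\bigl(\xi[2k-1][2k+1]\bigr)^{a_k}\in F^\times .
\]

\begin{MainTheorem}\label{T:A}
Let $F$ be any field of characteristic different from~$2$ and let
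$\xi\in F^\times$. There is an isomorphism $\R_\gamma\cong\H_\gamma$ under
which $\#$ corresponds to $\sgn$ if $\alpha\ne\alpha'$, and to
$\sgn_{d_\alpha}$ if $\alpha=\alpha'$.
\end{MainTheorem}

The case $e=2$ is included, and there $d_\alpha=1$.

\begin{MainCorollary}\label{C:A}
If $\Char F\ne2$ then $\HAn$ is isomorphic to a graded subalgebra of $\RSn$
with the same graded dimension as $\RAn$. In particular, $F\An$ is a
$\Z$-graded algebra over every such field.
\end{MainCorollary}

The same argument grades the alternating cyclotomic Hecke algebras of every
level; see Remark~\ref{R:Level}. Our second theorem says exactly when the
untwisted isomorphism exists. It allows characteristic~$2$.

\begin{MainTheorem}\label{T:B}
Let $F$ be any field and suppose that $e>2$. Then
$\HAn_\gamma\cong\RAn_\gamma$ as $F$-algebras if and only if one of the
following holds:
\begin{enumerate}[\upshape(a)]
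\item $\alpha\ne\alpha'$;
\item $\alpha=\alpha'$, $\Char F\ne2$, and either $d_\alpha$ is a square
in~$F$ or $e$ and $w$ are both odd;
\item $\alpha=\alpha'$, $\Char F=2$, $d_\alpha$ is a square in~$F$ and $w\le1$.
\end{enumerate}
In each of these cases some isomorphism $\R_\gamma\cong\H_\gamma$ carries
$\sgn$ to~$\#$.
\end{MainTheorem}

The condition $w\le1$ in (c) cannot be removed by extending the field. In
characteristic~$2$ the algebra $\RAn$ is symmetric, but we show that
$\HAn_\gamma$ is not symmetric when $\alpha=\alpha'$ and $w\ge2$.

\begin{MainCorollary}\label{C:B}
Suppose that $e>2$.
\begin{enumerate}[\upshape(a)]
\item If $-1$ is a square in $F$, then $\HAn\cong\RAn$ if and only if every
block satisfies one of the conditions of Theorem~\ref{T:B}.
\item We have $\HAn\cong\RAn$ for all $n$ if and only if $\xi^k[2k+1]$ is a
square in~$F$ whenever $1<2k+1<e$, and either $\Char F\ne2$ or $e=\infty$.
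\end{enumerate}
\end{MainCorollary}

Part (b) is the optimal replacement for the ``large enough field'' hypothesis
of~\cite{BM}. For example, it holds for $\xi=1$ and $F=\F_{p^2}$, for every
odd prime~$p$.

It remains to ask what survives of Corollary~\ref{C:A} in characteristic~$2$.
If also $\xi=1$ then both involutions are trivial, and the subalgebra of
interest is $F\An$ itself. By a \textbf{KLR grading} on $\HSn$ we mean a
grading transported from $\RSn$ along an arbitrary algebra isomorphism.

\begin{MainTheorem}\label{T:C}
Let $F$ be an algebraically closed field of characteristic~$2$.
\begin{enumerate}[\upshape(a)]
\item If $\xi\ne1$, then $\HAn_\gamma$ is a graded subalgebra of $\H_\gamma$
for some KLR grading if and only if $\alpha\ne\alpha'$ or $w\le1$.
\item If $\xi=1$, then $F\An\cap\H_\alpha$ is a graded subalgebra of
$\H_\alpha$ for some KLR grading if and only if $w$ is odd or $w=0$.
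\end{enumerate}
\end{MainTheorem}

For odd $w$ we identify $F\An\cap\H_\alpha$, already over $\F_2$, with the
kernel of an explicit derivation of $\R_\alpha$ of degree~$-2$.

\begin{MainCorollary}\label{C:C}
Over an algebraically closed field of characteristic~$2$, the algebra $F\An$
is a graded subalgebra of $F\Sn$ for some KLR grading if and only if
$n\in\{2,3,6\}$.
\end{MainCorollary}

Two questions are not addressed. Theorem~\ref{T:C} says nothing about
gradings that do not come from a KLR grading. Also, for a single $n$ and a
field without $\sqrt{-1}$, we do not exclude an accidental isomorphism
$\HAn\cong\RAn$ that fails to respect the labels~$\gamma$.

The algebra $\RAn$, and the plan of intertwining $\#$ with $\sgn$, are due to
Boys and Mathas~\cite{Boys,BM}. Rostam~\cite{Ros} carried out a similar plan
for the Hecke algebras of type $G(r,p,n)$ by making a good choice of the power
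series in the Brundan--Kleshchev isomorphism. We use the same freedom, but
only for the constant terms. We show that $\#$ preserves the filtration by
degree and compute its leading term. A standard argument about pairs of
involutions then removes all higher terms. Splitting fields of $\HAn$ in the
semisimple case were found by Mathas and Neves~\cite{MN}. Our treatment of the
modular case is guided by the folding of crystals and of KLR algebras
in~\cite{Hu,McN}.

Section~\ref{S:Algebras} recalls the algebras and compares the involutions
$\sgn_d$. Section~\ref{S:Leading} proves Theorem~\ref{T:A}.
Section~\ref{S:Simples} computes the fields over which the self-conjugate
simple modules split, which gives Theorem~\ref{T:B} when $\Char F\neq 2$.
Section~\ref{S:Two} treats characteristic~$2$.

\section{Hecke algebras and their sign involutions}\label{S:Algebras}

This section fixes notation, states the Brundan--Kleshchev theorem in the
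form that we need, and introduces the twisted sign involutions. For a unit
$g$ we write $\Ad(g)$ for the map $x\mapsto gxg^{-1}$. Two automorphisms of an
algebra are \textbf{conjugate} if they are conjugate in its automorphism group.

\subsection{Iwahori-Hecke algebras}
The $F$-algebra $\HSn$ has generators $T_1,\dots,T_{n-1}$, which satisfy the
braid relations of type $A$ and $(T_r-\xi)(T_r+1)=0$. It has the usual basis
$\{T_\pi\mid\pi\in\Sn\}$. The involution $\#$ is given by
\[T_r^\#=-\xi T_r^{-1}=-T_r+\xi-1.\]
If $\xi\ne1$, define the \textbf{Jucys-Murphy elements} by $X_1=1$ and
$X_{r+1}=\xi^{-1}T_rX_rT_r$; then $X_r^\#=X_r^{-1}$. If $\xi=1$, put
$X_r=(1,r)+\dots+(r-1,r)$ instead; then $X_r^\#=-X_r$. See \cite{Mat} for the
basic theory of these algebras.

\begin{Theorem}[Francis and Graham~\cite{FG}]\label{T:Centre}
The centre of $\HSn$ consists of the symmetric polynomials in
$X_1,\dots,X_n$. The same holds over a commutative ring in which the
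parameter $t$ and $t-1$ are units.
\end{Theorem}

\subsection{Quiver Hecke algebras}\label{S:KLR}
For $i,j\in I$ put $G_{ii}=0$ and
$G_{ij}(u,v)=(v-u)^{\delta_{j,i+1}}(u-v)^{\delta_{i,j+1}}$ if $i\ne j$. Let
$I^\alpha$ be the set of words $\bi\in I^n$ that contain each letter $i$
exactly $a_i$ times, and let $s_r=(r,r+1)$.

\begin{Definition}[\cite{KL,Rou,BK}]
The algebra $\widetilde\R_\alpha$ is generated by orthogonal idempotents
$e(\bi)$, for $\bi\in I^\alpha$, with sum $1$, by elements $y_1,\dots,y_n$
that commute with each other and with the $e(\bi)$, and by
$\psi_1,\dots,\psi_{n-1}$, subject to
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad
\psi_r^2e(\bi)=G_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
\psi_ry_s=y_s\psi_r\ \ (s\ne r,r+1),\qquad
\psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)
   =\delta_{i_ri_{r+1}}e(\bi),
\end{gather*}
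and the requirement that
$(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)$ equals
\[
\delta_{i_ri_{r+2}}
\frac{G_{i_ri_{r+1}}(y_r,y_{r+1})-G_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi).
\]
The algebra $\R_\alpha$ is its quotient by the relations
$y_1^{\delta_{i_1,0}}e(\bi)=0$, and $\RSn=\bigoplus_\alpha\R_\alpha$. The
grading is given by $\deg e(\bi)=0$, $\deg y_r=2$, and
$\deg\psi_re(\bi)=-2$ if $i_r=i_{r+1}$. Otherwise $\deg\psi_re(\bi)$ is the
degree of the polynomial $G_{i_ri_{r+1}}$.
\end{Definition}

The map $\sgn$ sends $e(\bi)$, $y_r$, $\psi_r$ to $e(-\bi)$, $-y_r$,
$-\psi_r$. Our signs are those of~\cite{BK}. Negating all $y_r$ and $\psi_r$
gives the presentation in~\cite{BM}, and this change commutes with $\sgn$.

If $e(\bi)\ne0$ in $\RSn$ then $\bi$ is the residue sequence of a standard
tableau, so $i_2=\pm1$. For $e>2$ let $1_\pm$ be the sum of the $e(\bi)$ with
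$i_2=\pm1$. Then $1=1_++1_-$ and $1_+^\sgn=1_-$. We write $1_\alpha$ for the
identity of the block~$\alpha$.

The weight of $\alpha$ is $w=a_0-\sum_ia_i^2+\sum_ia_ia_{i+1}$. If
$\alpha=\alpha'$ and $e=2\ell+1$, then pairing equal terms in these sums gives
\begin{equation}\label{E:Parity}
  w\equiv\sum_{i\in I}a_ia_{i+1}\equiv a_\ell\pmod2 .
\end{equation}

\subsection{The Brundan--Kleshchev isomorphisms}
Define elements of $F[[u,v]]$ by $P_{ii}=1$ and, for $i\ne j$, by
\begin{align*}
P_{ij}&=(1-\xi)\Bigl(1-\xi^{i-j}\frac{1-u}{1-v}\Bigr)^{-1},
  &Q_{ii}&=1-\xi+\xi v-u, &&\text{if }\xi\ne1,\\
P_{ij}&=(i-j+u-v)^{-1}, &Q_{ii}&=1+v-u, &&\text{if }\xi=1.
\end{align*}
A family of units $Q_{ij}\in F[[u,v]]$, for $i\ne j$, is \textbf{admissible} if
\begin{equation}\label{E:Admissible}
  G_{ij}(u,v)\,Q_{ij}(u,v)\,Q_{ji}(v,u)=(1-P_{ij})(\xi+P_{ij}).
\end{equation}

\begin{Theorem}[{Brundan and Kleshchev~\cite[\S\S3--4]{BK}}]\label{T:BK}
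Admissible families exist, and each one gives an identification $\RSn=\HSn$
with the following properties. The $y_r$ are nilpotent, $X_re(\bi)$ equals
$\xi^{i_r}(1-y_r)e(\bi)$ if $\xi\ne1$ and $(i_r+y_r)e(\bi)$ if $\xi=1$, and
\[
 \bigl(T_r+P_{i_ri_{r+1}}(y_r,y_{r+1})\bigr)e(\bi)
   =\psi_rQ_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi).
\]
\end{Theorem}

Thus the $e(\bi)$ are the projections onto the simultaneous generalised
eigenspaces of the $X_r$, and it follows that $e(\bi)^\#=e(-\bi)$.

\begin{Example}\label{Ex:A5}
Let $F=\F_{13}$, $\xi=1$ and $n=5$. Since $3=4^2$, this field is large enough
in the sense of~\cite{BM}. Here $e=13>n$, so $\RSn=\bigoplus_\lambda\End(S^\lambda)$.
By \cite[\S5]{BK}, $S^\lambda$ has a basis $\{v_{\mathsf t}\}$ indexed by the
standard tableaux, on which $y_r=0$ and $\psi_rv_{\mathsf t}=v_{s_r\mathsf t}$
(or zero, if $s_r\mathsf t$ is not standard).

The only self-conjugate partition of $5$ is $\lambda=(3,1,1)$. Let
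$\epsilon(\mathsf t)$ be the sign of the permutation that takes a fixed
$\lambda$-tableau to $\mathsf t$. Then $\sgn$ acts on $\End(S^\lambda)$ as
$\Ad(J)$, where $Jv_{\mathsf t}=\epsilon(\mathsf t)v_{\mathsf t'}$. The
conjugate tableau $\mathsf t'$ differs from $\mathsf t$ by two transpositions,
so $J^2=1$. Hence
\[\R_{13}(\mathfrak A_5)\cong F\times\Mat_4(F)\times\Mat_5(F)\times\Mat_3(F)\times\Mat_3(F).\]
However, the characters of $\mathfrak A_5$ of degree $3$ take the values
$(1\pm\sqrt5)/2$, and $5$ is not a square modulo~$13$. So $F\mathfrak A_5$ has
a factor $\Mat_3(\F_{169})$ and is not isomorphic to $\R_{13}(\mathfrak A_5)$.

The proof in \cite[\S2.4]{BM} glues together two different systems of KLR
generators, one used on $1_+$ and the other on $1_-$. Because $\psi_2$
interchanges these idempotents, the glued elements need not satisfy
$\psi_2\psi_r=\psi_r\psi_2$ for $r>3$.
\end{Example}

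\subsection{Twisted sign involutions}
Suppose that $e>2$, and recall that $\sgn_d=\sgn\circ\Ad(1_++d1_-)$. This is
a homogeneous involution.

\begin{Lemma}\label{L:Twists}
Let $d,d'\in F^\times$.
\begin{enumerate}[\upshape(a)]
\item If $g\in\R_\gamma$ is a linear combination of the $e(\bi)$ with
$g^\sgn g=d$, then $\sgn\circ\Ad(g)$ is conjugate to $\sgn_d$ on $\R_\gamma$.
\item The involutions $\sgn_d$ and $\sgn_{d'}$ of $\R_\gamma$ are conjugate if
$d/d'$ is a square, or if $\alpha\ne\alpha'$, or if $e$ and $w$ are both odd.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $h=g1_++1_-$. Conjugating $\sgn\circ\Ad(g)$ by $\Ad(h)$ replaces $g$ with
$h^\sgn gh^{-1}=1_++d1_-$, which proves (a).

Multiplying $g$ by $t\in F^\times$ does not change $\Ad(g)$, and it multiplies
$g^\sgn g$ by~$t^2$. If $\alpha\ne\alpha'$ then multiplying $g$ by the central
unit $t1_\alpha+1_{\alpha'}$ multiplies $g^\sgn g$ by~$t$. This gives the
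first two cases of~(b).

Now let $\alpha=\alpha'$, with $e$ and $w$ odd. Let $M(\bi)$ be the number of
pairs $r<s$ with $i_s=i_r+1$. Then $m=M(\bi)+M(-\bi)=\sum_ia_ia_{i+1}$ is
independent of~$\bi$, and it is odd by~\eqref{E:Parity}. For $t\in F^\times$
define an automorphism $\rho$ of $\R_\alpha$ by
\[
 \rho(x)=t^{(\deg x+M(\bj)-M(\bi))/2}\,x
 \qquad\text{for homogeneous }x\in e(\bj)\R_\alpha e(\bi).
\]
The exponent is an integer because it is an integer on the generators. The
automorphism $\sgn\,\rho^{-1}\sgn\,\rho$ multiplies $x$ by
$t^{M(\bj)-M(\bi)}$. Hence $\rho^{-1}\sgn\,\rho=\sgn\circ\Ad(g)$, where
$g=\sum_\bi t^{M(\bi)}e(\bi)$ satisfies $g^\sgn g=t^m$. As $m$ is odd, $\sgn$
is conjugate to $\sgn_t$ for every~$t$.
\end{proof}

\section{The leading term of the hash involution}\label{S:Leading}

In this section we prove Theorem~\ref{T:A}. Let $R$ be a finite dimensional
graded algebra. An automorphism $\sigma$ of $R$ is \textbf{filtered} if it
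preserves $\bigoplus_{k\ge m}R_k$ for every~$m$. Its \textbf{leading term}
$\gr\sigma$ is then the homogeneous automorphism that sends $x\in R_m$ to the
degree $m$ component of $\sigma(x)$. The map $\sigma\mapsto\gr\sigma$ respects
composition.

\subsection{Computing the leading term}
In this subsection $F$ is arbitrary. Let $q_{ij}=Q_{ij}(0,0)$ and, for
$i\ne j$, let $p_{ij}=q_{ij}q_{ji}$. By \eqref{E:Admissible}, $p_{ij}$ is
independent of the admissible family and depends only on $i-j$. Therefore
$p_{-i,-j}=p_{ji}=p_{ij}$. For $0<k<e/2$ put $p_k=p_{k,-k}$. If $2k+1<e$ then
$G_{k,-k}=1$ and $P_{k,-k}(0,0)=1/[2k]$, so
\begin{equation}\label{E:pk}
 p_k=\Bigl(1-\frac1{[2k]}\Bigr)\Bigl(\xi+\frac1{[2k]}\Bigr)
    =\frac{\xi[2k-1][2k+1]}{[2k]^2}.
\end{equation}
Let $N_k(\bi)$ be the number of pairs $r<s$ with $(i_r,i_s)=(-k,k)$, and set
\[g=\sum_\bi\ \prod_{0<k<e/2}p_k^{N_k(\bi)}\,e(\bi).\]

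\begin{Proposition}\label{P:Leading}
For a suitable admissible family, $\#$ is a filtered automorphism of $\RSn$
with $\gr\#=\sgn\circ\Ad(g)$.
\end{Proposition}

\begin{proof}
We know that $e(\bi)^\#=e(-\bi)$. By Theorem~\ref{T:BK}, $y_r^\#$ equals
$-y_r(1-y_r)^{-1}$ if $\xi\ne1$, and $-y_r$ if $\xi=1$. Write
$(i,j)=(i_r,i_{r+1})$. If $i\ne j$ then
$\psi_re(\bi)=e(s_r\bi)T_rQ_{ij}(y_r,y_{r+1})^{-1}e(\bi)$. The idempotents
here are orthogonal, so
\[
 (\psi_re(\bi))^\#=-\psi_r\,Q_{-i,-j}(y_r,y_{r+1})\,Q_{ij}(y_r^\#,y_{r+1}^\#)^{-1}e(-\bi).
\]
If $i=j$ then, since $(T_r+1)^\#=-(T_r+1)+\xi+1$,
\[
 (\psi_re(\bi))^\#=\bigl(-\psi_rQ_{ii}(y_r,y_{r+1})+\xi+1\bigr)
       Q_{ii}(y_r^\#,y_{r+1}^\#)^{-1}e(-\bi).
\]
In the second case $\psi_re(\bi)$ has degree $-2$. Hence $\#$ is filtered, and
$\gr\#$ sends $y_r$ to $-y_r$ and $\psi_re(\bi)$ to $-c_{ij}\psi_re(-\bi)$,
where $c_{ij}=q_{-i,-j}/q_{ij}$. In particular, $c_{ii}=1$.

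Replacing $(Q_{ij},Q_{ji})$ with $(tQ_{ij},t^{-1}Q_{ji})$ preserves
admissibility. Since $p_{-i,-j}=p_{ij}$, we can therefore arrange that
$c_{ij}=1$ whenever $\{-i,-j\}\ne\{i,j\}$. If $i=-i$ and $j=-j$ then
$c_{ij}=1$ automatically. The remaining pairs are $\{k,-k\}$, for $0<k<e/2$.
For these take $q_{k,-k}=1$ and $q_{-k,k}=p_k$, so that $c_{k,-k}=p_k$ and
$c_{-k,k}=p_k^{-1}$. Now $\Ad(g)$ multiplies $\psi_re(\bi)$ by $c_{ij}$ in
every case, and it fixes the other generators.
\end{proof}

Until \S\ref{S:Group} we identify $\HSn$ with $\RSn$ using this family.

\begin{Corollary}\label{C:Leading}
On $\R_\gamma$ the involution $\gr\#$ is conjugate to $\sgn$ if
$\alpha\ne\alpha'$, and to $\sgn_{d_\alpha}$ if $\alpha=\alpha'$.
\end{Corollary}

\begin{proof}
If $e=2$ then $g=1$. Let $e>2$. As $N_k(\bi)+N_k(-\bi)=a_ka_{-k}$, on
$\R_\gamma$ we have $g^\sgn g=\prod_kp_k^{a_ka_{-k}}$. If $\alpha=\alpha'$, and
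$e$ and $w$ are not both odd, then this is $d_\alpha$ times a square, by
\eqref{E:pk} and \eqref{E:Parity}. In all cases the result follows from
Lemma~\ref{L:Twists}.
\end{proof}

\subsection{Removing the higher terms}
The next lemma is the familiar argument that two involutions are conjugate if
their product has odd order.

\begin{Lemma}\label{L:Linearise}
If $\Char F\ne2$ then every filtered involution $\sigma$ of a finite
dimensional graded algebra is conjugate to $\gr\sigma$.
\end{Lemma}

\begin{proof}
Let $\sigma_0=\gr\sigma$ and $\phi=\sigma\sigma_0$. Then $\sigma_0^2=1$ and
$\gr\phi=1$, so $\phi$ is unipotent. Moreover,
$\sigma_0\phi\sigma_0=\phi^{-1}$. In positive characteristic $\phi$ has odd
order $m$, and we put $\chi=\phi^{(m+1)/2}$. In characteristic zero $\log\phi$
is a nilpotent derivation, and we put $\chi=\exp(\frac12\log\phi)$. In both
cases $\chi$ is an automorphism with $\chi^2=\phi$ and
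$\sigma_0\chi\sigma_0=\chi^{-1}$. Hence
$\chi\sigma_0\chi^{-1}=\chi^2\sigma_0=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A} and Corollary~\ref{C:A}]
The theorem follows from Corollary~\ref{C:Leading} and
Lemma~\ref{L:Linearise}. The fixed points of a homogeneous involution form a
graded subalgebra, which is $\RAn$ itself if $e=2$. If $e>2$ then
$x\mapsto1_+x$ is a degree preserving bijection from the fixed points of
$\sgn_d$ onto $1_+\R_\gamma$, with inverse $x\mapsto x+\sgn_d(x)$. So the
graded dimension does not depend on~$d$.
\end{proof}

\begin{Remark}\label{R:Level}
Boys~\cite{Boys2} extends $\#$ to the cyclotomic Hecke algebras of type $A$
whose dominant weight is invariant under $i\mapsto-i$, using the same formulas
for $T_r^\#$ and $X_r^\#$. Theorem~\ref{T:BK} is proved in~\cite{BK} for all
dominant weights, and the proof of Proposition~\ref{P:Leading} does not use
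the cyclotomic relation. So, by Lemma~\ref{L:Linearise}, if $\Char F\ne2$ then
in every level $\#$ is conjugate to the homogeneous involution
$\sgn\circ\Ad(g)$. If every $p_k$ is a square, then taking
$q_{k,-k}=q_{-k,k}=\sqrt{p_k}$ shows that $\#$ is conjugate to $\sgn$.
\end{Remark}

\section{Self-conjugate simple modules}\label{S:Simples}

We now show that the twist in Theorem~\ref{T:A} can be detected on simple
modules. In this section $e>2$, $\alpha=\alpha'$ and $F$ is arbitrary.

\subsection{Intertwiners}
Let $\sigma$ be an involution of an algebra. A \textbf{$\sigma$-intertwiner}
of a module $D$ is an invertible linear map $J$ of $D$ with
$J(xv)=\sigma(x)J(v)$. We call $D$ \textbf{$\sigma$-stable} if it has one. If
$D$ is also absolutely simple then $J$ is unique up to a scalar, so $J^2$ is a
scalar that is well defined modulo squares. For $\sigma=\sgn$ we denote this
square class by~$\delta(D)$.

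We use the following facts from \cite[\S\S2--3]{KL}. The simple graded
$\widetilde\R_\beta$-modules are absolutely simple, and up to shift they are
determined by the dimensions of their word spaces $e(\bi)D$. The words of an
induction product $M\circ N$, counted with multiplicity, are the shuffles of
the words of $M$ and~$N$. The nil-Hecke algebra $\widetilde\R_{m\alpha_k}$ has
a unique simple graded module up to shift, of dimension~$m!$. We write $L(\bi)$
for a one dimensional module with word $\bi$ on which all $y_r$ and $\psi_r$
act as zero.

If $J_M$ and $J_N$ are $\sgn$-intertwiners of $M$ and $N$, then
$x\otimes v\otimes v'\mapsto x^\sgn\otimes J_Mv\otimes J_Nv'$ is a
$\sgn$-intertwiner of $M\circ N$. If $J_M^2$ and $J_N^2$ are scalars then its
square is their product.

\begin{Proposition}\label{P:Delta}
Let $D$ be a $\sgn$-stable simple graded $\widetilde\R_\beta$-module, where
$\beta=\sum_ib_i\alpha_i=\beta'$. Then $\delta(D)=(-1)^{m_\beta}$, where
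$m_\beta$ is the integer
\[
 m_\beta=\sum_{k\ge1,\ 2k+1<e}b_k+
 \begin{cases}b_\ell/2,&\text{if }e=2\ell+1,\\0,&\text{otherwise.}\end{cases}
\]
\end{Proposition}

\begin{proof}
We argue by induction on $\sum_ib_i$, the case $\beta=0$ being trivial. Choose
$k$ such that some word of $D$ ends in~$k$, and put $K=\{k,-k\}$. Let $m$ be
maximal such that some word of $D$ ends in $m$ letters from~$K$, and let $V$
be the sum of the word spaces of all such words. Then $V$ is a module for the
subalgebra generated by all of the generators except the $\psi_r$ that
precedes the last $m$ positions. It is preserved by the intertwiner of~$D$.

Take a simple graded submodule $D'\boxtimes L$ of $V$. By maximality, no word
of $D'$ ends in~$K$. Hence the only shuffles contributing to $D'\circ L$ that
end in $m$ letters from $K$ are the trivial ones. Since $D'\circ L$ maps onto
$D$, it follows that $V=D'\boxtimes L$. Therefore $D'$ and $L$ are
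$\sgn$-stable and $\delta(D)=\delta(D')\delta(L)$. As $m_\beta$ is additive in
$\beta$, it is enough to prove the formula for~$L$.

\smallskip\noindent\textbf{Case 1: $k=-k$.}
Here $L=L(k)^{\circ m}$, so $\delta(L)=1$.

\smallskip\noindent\textbf{Case 2: $k$ and $-k$ are distinct and not adjacent.}
The algebra $\widetilde\R_{b(\alpha_k+\alpha_{-k})}$ is a matrix algebra of
size $\binom{2b}b$ over a tensor product of two nil-Hecke algebras. Its unique
simple module has dimension $(2b)!$, so $L=C^{\circ b}$, where
$C=L(k)\circ L(-k)$. The module $C$ has a basis $v,\psi_1v$, and an
intertwiner is given by $Jv=\psi_1v$ and $J\psi_1v=-v$. Hence
$\delta(L)=(-1)^b$.

\smallskip\noindent\textbf{Case 3: $k$ and $l=-k$ are adjacent.}
We may assume that $l=k+1$. Let $\varepsilon_k(M)$ be the length of the longest
terminal string of $k$'s in a word of~$M$. By \cite{LV}, the simple modules in
the letters $k,l$ form the crystal $B(\infty)$ of type~$A_2$. So those of
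content $a(\alpha_k+\alpha_l)$ are determined by the pair
$(\varepsilon_k,\varepsilon_l)$, which satisfies
$\varepsilon_k+\varepsilon_l=a$. For the stable module $L$ this pair is
$(b,b)$, with $a=2b$.

Let $C=L(kl)\circ L(lk)$. Both $\varepsilon_k$ and $\varepsilon_l$ are at most
$b$ on $C^{\circ b}$, so all of its composition factors are isomorphic to~$L$.
The word $k^bl^{2b}k^b$ occurs in $C^{\circ b}$ with multiplicity
$b!\,(2b)!\,b!$. This is the least non-zero multiplicity allowed by the action
of the three nil-Hecke algebras on this word space. Hence $L=C^{\circ b}$. The
same argument with $b=1$ shows that $C$ is simple and stable, and it remains
to show that $\delta(C)=-1$.

Let $v$ be the generator of $C$, which has word $kllk$. The word space of
$lkkl$ is two dimensional, and the common kernel of the $y_r$ on it is spanned
by the vector of higher degree, $\psi_1\psi_3\psi_2v$. So we can normalise $J$
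by $Jv=\psi_1\psi_3\psi_2v$. The vector $\psi_3\psi_2v$ has word $klkl$, and
$\psi_2\psi_3\psi_2v=\psi_3\psi_2\psi_3v=0$. Therefore
\begin{align*}
 J^2v&=-\psi_3(\psi_1\psi_2\psi_1)\psi_3\psi_2v
      =-\psi_3(\psi_2\psi_1\psi_2+1)\psi_3\psi_2v\\
     &=-(y_3-y_4)\psi_2v=-v.\qedhere
\end{align*}
\end{proof}

Twisting by $\sgn$ permutes the simple $\RSn$-modules according to the
Mullineux map~\cite[Theorem~3.6.6]{MatS}. The fixed points of this map in each
block have been counted, with the following consequence.

\begin{Theorem}[{Bessenrodt and Olsson~\cite[Theorem~3.5]{BO}, Hemmer~\cite{Hem}}]
\label{T:Fixed}
The block $\R_\alpha$, for $\alpha=\alpha'$, has a $\sgn$-stable simple module
if and only if $e$ and $w$ are not both odd.
\end{Theorem}

\subsection{Splitting fields}
We write $R^\sigma$ for the fixed-point subalgebra of $\sigma$.

\begin{Lemma}\label{L:Quotient}
Let $\sigma$ be an involution of $R=\R_\alpha$ with $\sigma(1_+)=1_-$. Modulo a
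nilpotent ideal, $R^\sigma$ is a product of matrix algebras. There is one over
$F$ for each pair of simple $R$-modules interchanged by $\sigma$, and one over
$F[x]/(x^2-J^2)$ for each $\sigma$-stable simple module, with intertwiner~$J$.
\end{Lemma}

\begin{proof}
The map $R^\sigma\to(R/\rad R)^\sigma$ is onto, because if $x$ is fixed modulo
$\rad R$ then $1_+x+\sigma(1_+x)$ is fixed and congruent to~$x$. Now
$R/\rad R=\prod_D\End(D)$. A stable module $D$ contributes the centraliser
of~$J$. As $J$ interchanges $1_+D$ and $1_-D$, it makes $D$ into a free
$F[x]/(x^2-J^2)$-module.
\end{proof}

If $J$ is a $\sgn$-intertwiner then $J(1_++d1_-)$ is a $\sgn_d$-intertwiner,
with square $dJ^2$. So $\sgn_d$ has the same stable simple modules as $\sgn$
and, by Proposition~\ref{P:Delta}, they all contribute the same quadratic
algebra
\begin{equation}\label{E:Quadratic}
  F[x]/\bigl(x^2-(-1)^{m_\alpha}d\bigr).
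\end{equation}
Together with Theorems~\ref{T:A} and~\ref{T:Fixed}, this proves the following.

\begin{Corollary}\label{C:Split}
Suppose that $\Char F\ne2$, that $\gamma=\{\alpha\}$, and that $e$ and $w$ are
not both odd. An extension field of $F$ splits $\HAn_\gamma$ if and only if it
contains a square root of $(-1)^{m_\alpha}d_\alpha$. It splits $\RAn_\gamma$ if
and only if it contains a square root of $(-1)^{m_\alpha}$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{T:B} when $\Char F\ne2$]
In cases (a) and (b), $\#$ is conjugate to $\sgn$ by Theorem~\ref{T:A} and
Lemma~\ref{L:Twists}. In all other cases the two algebras have different
minimal splitting fields, by Corollary~\ref{C:Split}.
\end{proof}

\section{Characteristic two}\label{S:Two}

In this section $\Char F=2$, except in the proof of Corollary~\ref{C:B}. The
first two subsections assume that $\xi\ne1$, so that $e$ is odd or infinite.
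The last one treats the group algebra.

\subsection{Blocks of small weight}
If $e<\infty$ then $d_\alpha$ lies in a finite field of characteristic~$2$, so
it is a square. If $e=\infty$ then every block has weight zero.

\begin{Proposition}\label{P:Small}
In cases \textup{(a)} and \textup{(c)} of Theorem~\ref{T:B}, the involutions
$\#$ and $\sgn$ of $\R_\gamma$ are conjugate. If $\alpha=\alpha'$ and $d_\alpha$
is not a square then $\HAn_\gamma$ is not split, whereas $\RAn$ is always split.
\end{Proposition}

\begin{proof}
If $\alpha\ne\alpha'$, conjugate by the automorphism that is the identity on
$\R_\alpha$ and $\#\circ\sgn$ on $\R_{\alpha'}$. In this case
$\RAn_\gamma\cong\R_\alpha$ is split. If $\alpha=\alpha'$ then $\RAn_\gamma$ is
split by Lemma~\ref{L:Quotient} and \eqref{E:Quadratic}.

Suppose that $\alpha=\alpha'$ and $w=0$. Then $\R_\alpha=\End(D)$ for a graded
vector space~$D$, and $\#=\Ad(J)$ for some~$J$. Let $J_0$ be the non-zero
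homogeneous component of $J$ of least degree. Then $J_0x=(\gr\#)(x)J_0$ for all
$x$, so $J_0$ is invertible by Schur's lemma, and hence has degree zero. Thus
the scalar $J^2$ equals $J_0^2$, which is $d_\alpha$ modulo squares by
Corollary~\ref{C:Leading} and \eqref{E:Quadratic}. If $d_\alpha$ is not a
square then $\HAn_\gamma$ is not split, by Lemma~\ref{L:Quotient}. If it is a
square then both $\#$ and $\sgn$ have intertwiners that make $D$ a free
$F[x]/(x^2-1)$-module, so they are conjugate.

Finally, suppose that $\alpha=\alpha'$ and $w=1$, and write $e=2\ell+1$. By
\cite[Theorem~6.5]{Jam}, $R=\R_\alpha$ has simple modules $D_1,\dots,D_{2\ell}$,
and its Cartan matrix is tridiagonal with $2$ on the diagonal and $1$ next to
it. Let $\sigma$ be $\#$ or $\sgn$. These agree on the $e(\bi)$, so they
permute the simple modules in the same way. This permutation preserves the
Cartan matrix and has no fixed point, by Theorem~\ref{T:Fixed}. So it
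interchanges $D_j$ and $D_{e-j}$. We show that this determines the pair
$(R,\sigma)$ up to isomorphism.

Decomposing $1_+$ and applying $\sigma$ gives a $\sigma$-stable complete set of
orthogonal primitive idempotents. For $j\le\ell$ extend those that belong to
$D_j$ to a system of matrix units, and use $\sigma$ to transport it to
$D_{e-j}$. In this way $(R,\sigma)$ is recovered from the numbers $\dim D_j$
and the action of $\sigma$ on a basic algebra $fRf$, where
$f=f_1+\dots+f_{2\ell}$ and $\sigma(f_j)=f_{e-j}$.

Let $u_j$ and $v_j$ span the one dimensional spaces $f_jRf_{j+1}$ and
$f_{j+1}Rf_j$. As $R$ is symmetric, $u_jv_j$ and $v_{j-1}u_{j-1}$, when
defined, each span $f_j(\soc R)f_j$. Choose $u_\ell$ and put
$v_\ell=\sigma(u_\ell)$. For $j=\ell-1,\dots,1$ in turn, scale $u_j$ so that
$v_ju_j=u_{j+1}v_{j+1}$, and put $u_{2\ell-j}=\sigma(v_j)$ and
$v_{2\ell-j}=\sigma(u_j)$. Then $v_ju_j=u_{j+1}v_{j+1}$ for all~$j$. The
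elements $f_j$, $u_j$, $v_j$ and these socle elements form a basis of $fRf$ in
which neither the multiplication nor the action of $\sigma$ depends on whether
$\sigma$ is $\#$ or $\sgn$.
\end{proof}

\subsection{Symmetrising forms}
A \textbf{symmetrising form} on an algebra is a trace $\tau$ for which the
pairing $(x,y)\mapsto\tau(xy)$ is non-degenerate. Every other trace is then
$x\mapsto\tau(zx)$ for a unique central element~$z$. In this subsection
$\alpha=\alpha'$, except in the proofs of the main results.

\begin{Lemma}\label{L:Normal}
Let $\phi$ be an automorphism of $R=\R_\alpha$, and suppose that $a\in R$
satisfies $ax=\phi(x)a$ for all~$x$. Then $a$ is a unit or $a\in\rad R$.
\end{Lemma}

\begin{proof}
For large $m$, Fitting's lemma gives $R=a^mR\oplus\{x\mid a^mx=0\}$. Both
summands are two-sided ideals, so one of them is zero. Hence either $a$ is a
unit or $aR=Ra$ is a nilpotent ideal.
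\end{proof}

\begin{Lemma}\label{L:Symmetric}
Let $\sigma$ be an involution of $R=\R_\alpha$ with $\sigma(1_+)=1_-$. Then
$R^\sigma$ is a symmetric algebra if and only if $R$ has a $\sigma$-invariant
symmetrising form.
\end{Lemma}

\begin{proof}
Let $B=R\oplus R\sigma$ be the skew group algebra. The idempotents $1_+$ and
$1_-$ are conjugate in $B$, and $x\mapsto1_+x1_++1_+x1_-\sigma$ is an
isomorphism $R^\sigma\to1_+B1_+$. So $B\cong\Mat_2(R^\sigma)$, and $R^\sigma$
is symmetric if and only if $B$ is. An invariant symmetrising form on $R$,
extended by zero on $R\sigma$, is a symmetrising form on~$B$.

Conversely, let $s$ and $\tau$ be symmetrising forms on $B$ and $R$, and write
$s(x+y\sigma)=\tau(ax)+\tau(by)$. Since $s$ is a trace, $a$ is central and
$bx=\sigma(x)b$ for all $x\in R$. If $a,b\in\rad R$ then $s$ vanishes on the
non-zero ideal $(\soc R)B$, which is impossible. So $a$ or $b$ is a unit, by
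Lemma~\ref{L:Normal}. In the first case $s|_R$ is an invariant symmetrising
form. In the second case $\sigma$ is inner, so $\tau$ is invariant.
\end{proof}

By Hu and Mathas~\cite[\S6]{HM}, every block $\R_\beta$ has a homogeneous
symmetrising form~$\tau_\beta$.

\begin{Lemma}\label{L:Invariant}
If $\sigma$ is an involution of $\R_\beta$ and $\tau_\beta\circ\sigma$ is
homogeneous of the same degree as $\tau_\beta$, then
$\tau_\beta\circ\sigma=\tau_\beta$. Consequently, $\RAn$ is a symmetric algebra.
\end{Lemma}

\begin{proof}
The two forms differ by a central element of degree zero. By
Theorem~\ref{T:Centre} this element is a linear combination of the $e(\bi)$,
so it is a scalar $c$ because $\R_\beta$ is a block. Then $c^2=1$, so $c=1$.
The last statement follows from Lemma~\ref{L:Symmetric}, together with the
isomorphism $\RAn_{\{\beta,\beta'\}}\cong\R_\beta$ for $\beta\ne\beta'$.
\end{proof}

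The involution $\#$ behaves differently. Let $\Delta=X_1\cdots X_n$ and let
$\omega\colon Z(\HSn)\to F$ be the central character of the block~$\alpha$.

\begin{Lemma}\label{L:Derivation}
If $w\ge2$ then there is a linear map $f\colon Z(\HSn)\to F$ such that
\[
 f(zz')=f(z)\omega(z')+\omega(z)f(z'),\qquad f(z^\#)=f(z)
 \qquad\text{and}\qquad f(\Delta)=\omega(\Delta).
\]
\end{Lemma}

\begin{proof}
Here $e$ is odd and at least $3$, and every residue occurs in~$\alpha$. Let $z$
be a symmetric Laurent polynomial over $F$ in $n$ variables. For $i\in I$ let
$z_i$ be the value of $X_r\,\partial z/\partial X_r$ at
$(\xi^{i_1},\dots,\xi^{i_n})$, where $\bi\in I^\alpha$ and $i_r=i$. By symmetry
this does not depend on $\bi$ or~$r$. Put $f(z)=\sum_{i\in I}z_i$. The first
identity is the Leibniz rule. The second holds because $(z^\#)_i=-z_{-i}$, and
the third because $f(\Delta)=e\,\omega(\Delta)$. By Theorem~\ref{T:Centre}, it
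remains to show that $f(z)=0$ whenever $z(X_1,\dots,X_n)=0$ in $\HSn$.

Display the $e$-core of the block on an abacus and take the lowest beads on
three different runners. For $a,b\in\{0,1\}$ let $\lambda^{ab}$ be the
partition obtained by moving these beads down by $w-a-b$, $a$ and $b$ steps,
respectively. These four partitions lie in the block. Each step adds $e$ nodes
whose contents are consecutive integers, and the next step of the same bead
adds the next $e$ integers. Form the alternating sum, with signs
$(-1)^{a+b}$, of the multisets of contents of the $\lambda^{ab}$. Everything
cancels except step $w$ of the first bead, with a plus sign, and its step
$w-1$, with a minus sign. So, if $c_i(\lambda)\in\Z$ is the sum of the contents
of the nodes of $\lambda$ of residue~$i$, then
\[\sum_{a,b}(-1)^{a+b}c_i(\lambda^{ab})=e\qquad\text{for all }i\in I.\]

Consider the Hecke algebra over $F[[x]]$ with parameter $t=\xi(1+x)$. The
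element $z(X_1,\dots,X_n)$ acts on the Specht module of $\lambda$ by the scalar
$\omega_\lambda(z)$ obtained by evaluating $z$ at the powers $t^c$, where $c$
runs over the contents of~$\lambda$. For $\lambda$ in the block,
$\omega_\lambda(z)\equiv\omega(z)+x\sum_ic_i(\lambda)z_i$ modulo $x^2$. Hence
\[\sum_{a,b}(-1)^{a+b}\omega_{\lambda^{ab}}(z)\equiv e\,f(z)\,x\pmod{x^2}.\]
If $z(X_1,\dots,X_n)$ vanishes in $\HSn$ then it equals $xz'$ for some central
element~$z'$. By Theorem~\ref{T:Centre}, $z'$ is a symmetric polynomial, so the
four scalars $\omega_{\lambda^{ab}}(z')$ agree modulo~$x$. The left-hand side
is therefore divisible by $x^2$, and $f(z)=0$.
\end{proof}

\begin{Proposition}\label{P:NotSymmetric}
If $w\ge2$ then $\H_\alpha$ has no $\#$-invariant symmetrising form. Hence
$\HAn_\gamma$ is not a symmetric algebra.
\end{Proposition}

\begin{proof}
Let $\tau$ be the standard symmetrising form on $\HSn$, for which
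$\tau(T_\pi T_{\pi'})=\xi^{\ell(\pi)}\delta_{\pi\pi',1}$, where $\ell(\pi)$ is
the length of~$\pi$. Let $\pi_0$ be the longest element of $\Sn$. Then
$\Delta=\xi^{-\ell(\pi_0)}T_{\pi_0}^2$ and
$T_{\pi_0}=T_{\pi_0\pi}T_{\pi^{-1}}$, while
$T_\pi^\#=(-\xi)^{\ell(\pi)}T_{\pi^{-1}}^{-1}$. So
\[
 \tau(\Delta T_\pi^\#)
 =(-\xi)^{\ell(\pi)}\xi^{-\ell(\pi_0)}\tau(T_{\pi_0}T_{\pi_0\pi})
 =\delta_{\pi,1}=\tau(T_\pi).
\]
This gives the known identity $\tau(h^\#)=\tau(\Delta h)$; compare~\cite{BMM}.

Any symmetrising form on $\H_\alpha$ is $h\mapsto\tau(zh)$, where
$z\in Z(\H_\alpha)$ and $\omega(z)\ne0$. Since
$\tau(zh^\#)=\tau(\Delta z^\#h)$, it is invariant only if $z=\Delta z^\#$. As
$\omega(z^\#)=\omega(z)$, this forces $\omega(\Delta)=1$. Applying
Lemma~\ref{L:Derivation} now gives $f(z)=\omega(z)+f(z)$, a contradiction. The
second statement follows from Lemma~\ref{L:Symmetric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B} when $\Char F=2$]
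Combine Proposition~\ref{P:Small}, Lemma~\ref{L:Invariant} and
Proposition~\ref{P:NotSymmetric}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:B}]
Here $F$ is arbitrary. If $-1$ is a square then $\RAn$ is split, by
Lemma~\ref{L:Quotient} and \eqref{E:Quadratic}, and in characteristic~$2$ it is
symmetric. If a block fails the conditions of Theorem~\ref{T:B}, then we have
shown that $\HAn$ is not split or that $\Char F=2$ and $\HAn$ is not
symmetric. This proves~(a).

For (b), note that $\prod_{j=1}^k\xi[2j-1][2j+1]$ equals $\xi^k[2k+1]$ modulo
squares. So the stated condition makes every $d_\alpha$ a square, and it is
sufficient. Conversely, if $\Char F=2$ and $e<\infty$ then (a) shows that there
is no isomorphism for $n=2e$. Now let $k$ be minimal such that $n=2k+1<e$ and
$\xi^k[2k+1]$ is not a square. The blocks for this $n$ are single partitions.
For a self-conjugate partition, $d_\alpha$ is, modulo squares, the product of
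$\xi^j[2j+1]$ over its diagonal hook lengths $2j+1$. So
$\HAn_\gamma\cong\RAn_\gamma$ for every $\gamma$ except that of $(k+1,1^k)$,
for which it fails. By the uniqueness of block decompositions,
$\HAn\not\cong\RAn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}\textup{(a)}]
Proposition~\ref{P:Small} shows that the conditions are sufficient. Suppose
that $\alpha=\alpha'$, that $w\ge2$, and that $A=\HAn_\gamma$ is a graded
subalgebra of $H=\H_\alpha$ for some KLR grading. As a graded algebra $H$ is
isomorphic to some $\R_\beta$. For $t\in F^\times$ let $\rho_t$ multiply the
elements of degree $m$ by~$t^m$. Then $\sigma=\rho_t\circ\#\circ\rho_t^{-1}$
fixes $A$ pointwise.

Since $H=1_+A\oplus1_-A$, every right $A$-linear map $\phi\colon H\to H$ can be
written uniquely as $h\mapsto ah+bh^\#$. Explicitly,
$a=\phi(1_+)1_++\phi(1_-)1_-$ and $b=\phi(1_+)1_-+\phi(1_-)1_+$. Apply this to
$\sigma$. Then $a+b=1$ and, by uniqueness, the equation
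$\sigma(xh)=\sigma(x)\sigma(h)$ gives $ax=\sigma(x)a$ and $bx^\#=\sigma(x)b$.
By Lemma~\ref{L:Normal}, $a$ or $b$ is a unit. If $a$ were a unit then $\#$
would be inner, contrary to Proposition~\ref{P:NotSymmetric}. So
$\sigma=\Ad(b)\circ\#$, and hence $\tau_\beta\circ\sigma=\tau_\beta\circ\#$.

If $\tau_\beta$ is supported in degree $m$, this says that
$(\tau_\beta\circ\#)\circ\rho_t=t^m(\tau_\beta\circ\#)$ for all~$t$. As $F$ is
infinite, $\tau_\beta\circ\#$ is also supported in degree~$m$. By
Lemma~\ref{L:Invariant}, $\tau_\beta$ is $\#$-invariant, contradicting
Proposition~\ref{P:NotSymmetric}.
\end{proof}

\subsection{The group algebra of $\An$}\label{S:Group}
Now let $\xi=1$, so that $e=2$ and $w\equiv a_1\pmod2$. The role of $\#$ is
taken over by the derivation $\partial$ of $F\Sn$ that kills the even
permutations and fixes the odd ones. It satisfies $\partial^2=\partial$ and
$\partial X_r=X_r$. So $\partial$ preserves the commutative algebra
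$\mathscr L$ generated by the $X_r$, and therefore kills its idempotents. It
restricts to a derivation of $H=\H_\alpha$ with kernel $A=F\An\cap H$.

We identify $H$ with $\R_\alpha$ using the admissible family
$Q_{01}=Q_{10}=(1+u+v)^{-1}$. All degrees in $\R_\alpha$ are even. Let $E$ be
the derivation that multiplies the elements of degree $2k$ by~$k$.

\begin{Lemma}\label{L:Nabla}
The algebra $\R_\alpha$ has a derivation $\nabla$ of degree $-2$ with
\[\nabla e(\bi)=0,\qquad\nabla\psi_r=0\qquad\text{and}\qquad\nabla(y_re(\bi))=i_re(\bi).\]
Moreover, $\nabla+E=\partial+\ad h$ for some $h\in\mathscr L1_\alpha$.
\end{Lemma}

\begin{proof}
Let $N(\bi)$ be the number of pairs $r<s$ with $(i_r,i_s)=(1,0)$, and put
\[
 h=\sum_{\bi\in I^\alpha}\Bigl(N(\bi)+\sum_{r<s,\ i_r=i_s}\frac{y_r}{1+y_r+y_s}\Bigr)e(\bi).
\]
Define $\nabla=\partial+\ad h+E$. Since
$\partial(y_re(\bi))=(i_r+y_r)e(\bi)$, we only have to check that
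$\partial+\ad h$ fixes $\psi_re(\bi)$. Write $Y=y_r+y_{r+1}$. For a power
series $f$ in the $y$'s, the relations give
\[
 f\psi_re(\bi)=\Bigl(\psi_r\,s_r(f)+\delta_{i_ri_{r+1}}\frac{f+s_r(f)}{Y}\Bigr)e(\bi).
\]
If $i_r\ne i_{r+1}$ then $\psi_re(\bi)=\bigl(s_r(X_r+X_{r+1})+1\bigr)e(\bi)$
is killed by~$\partial$. In this case $[h,\psi_r]e(\bi)=\psi_re(\bi)$, because
$N(s_r\bi)=N(\bi)\pm1$ and the other terms of $h$ commute with $\psi_re(\bi)$.
If $i_r=i_{r+1}$ then $\psi_re(\bi)=(s_r+1)(1+Y)^{-1}e(\bi)$ and
$\partial(Ye(\bi))=Ye(\bi)$. So
\[
 \partial(\psi_re(\bi))=\psi_re(\bi)+(\psi_rY+1)(1+Y)^{-1}e(\bi).
\]
The last term equals $[h,\psi_r]e(\bi)$, because the coefficient of $e(\bi)$ in
$h$ is the sum of $y_r(1+Y)^{-1}$ and an $s_r$-invariant series.
\end{proof}

\begin{Theorem}\label{T:Odd}
Let $F$ be any field of characteristic $2$ and suppose that $w$ is odd. Then
some automorphism of $H$ maps the graded subalgebra $\ker\nabla$ onto~$A$.
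\end{Theorem}

\begin{proof}
We may assume that $F=\F_2$. As $a_1$ is odd, the sum of the transpositions
has image $z=1+y_1+\dots+y_n$ in~$H$. This is a central unit with
$\partial z=z$. Let $\partial'=\nabla+E$, and define an automorphism $\theta$
of $H$ by $\theta(x)=z^{-k}x$ for $x$ of degree~$2k$. Then
\[
 \partial'\theta(x)=kz^{-k}x+z^{-k}(\nabla x+kx)=z^{-1}\theta(\nabla x),
\]
so $\theta$ maps $\ker\nabla$ onto $\ker\partial'$.

It remains to conjugate $\partial'=\partial+\ad h$ to $\partial$, which is a
simple instance of Cartier descent. The derivations $(\partial')^2$ and
$\partial'$ agree on the generators, and
$(\partial')^2=\partial+\ad(\partial h+h^2)$. Hence $c=\partial h+h+h^2$ is
central. Also $\partial c=0$, because $\mathscr L$ is commutative. We are free
to add central elements of $\mathscr L1_\alpha$ to~$h$. Adding $z$ changes $c$ by the
unit $z^2$. The centre of $H$ is local with residue field $\F_2$, so we may
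assume that $c$ is nilpotent. After adding $c+c^2+c^4+\cdots$ to $h$ we then
have $\partial h=h+h^2$.

The unit $u=1+(1+z)h$ now satisfies
$\partial u=zh+(1+z)(h+h^2)=hu$. Hence
$\partial(uxu^{-1})=u\,\partial'(x)\,u^{-1}$, and $\Ad(u)\circ\theta$ is the
required automorphism.
\end{proof}

For even weight we need two further results. The first is due to Hu and
Shi~\cite{HS}: over any field, the degree zero component of
$\R_\beta/[\R_\beta,\R_\beta]$ has dimension equal to the multiplicity of the
weight $\Lambda_0-\beta$ in the basic representation, which is the number of
simple $\R_\beta$-modules. The second is part of Benson's splitting
criterion~\cite[Theorem~1.1]{Ben}: if $\mu$ is $2$-regular and
$\mu_1-\mu_2>2$, then the simple module $D^\mu$ remains simple on restriction
to~$\An$.

\begin{proof}[Proof of Theorem~\ref{T:C}\textup{(b)}]
Odd weight is covered by Theorem~\ref{T:Odd}. If $w=0$ then $H$ is a matrix
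algebra, so $\partial=\ad b$ with $b^2+b$ a scalar. After adding a scalar to
$b$ we may assume that it is an idempotent. It is conjugate to a homogeneous
idempotent, so its centraliser $A$ is conjugate to a graded subalgebra.

Suppose that $w>0$ is even and that $A$ is a graded subalgebra for some KLR
grading. For the rest of the proof, degrees refer to this grading. Let $Z$ be
the centre of $H$ and let $s=s_11_\alpha$, so that $H=A\oplus As$.

Let $\eta$ be a derivation of $H$ that vanishes on $A$, and put $c=\eta(s)s$.
Applying $\eta$ to $as=s(sas)$, for $a\in A$, and to $s^2=1$ shows that $c$ is
central. So $\eta=c\partial$. Since $A$ is graded, the homogeneous components
of $\partial$ vanish on~$A$, so they have this form. Their coefficients sum
to~$1$ and $Z$ is local. Hence $\eta=c\partial$ is homogeneous for some unit
$c\in Z$.

We claim that $\eta$ has degree zero. By Theorem~\ref{T:Centre}, $\partial c$
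is a sum of homogeneous symmetric polynomials of odd degree in the~$X_r$. So it
lies in the ideal of $Z$ generated by the elementary symmetric polynomials of
odd degree~$k$. These have eigenvalue $\binom{a_1}k$, which is zero in $F$
because $a_1$ is even. Thus $\partial c$ is nilpotent, and $c'=c+\partial c$ is
a unit killed by~$\partial$. As $\eta^2=c'\eta$, we have
$\eta^{m+1}=(c')^m\eta\ne0$ for all~$m$. A homogeneous map that is not
nilpotent has degree zero, which proves the claim.

Let $C=H/[H,H]$. The characters $\tr_D$ of the simple modules are linearly
independent functionals on~$C$. They vanish on the components of non-zero
degree, because simple modules are gradable. By the theorem of Hu and Shi,
their common kernel is exactly $\bigoplus_{m\ne0}C_m$, and this is preserved
by~$\eta$. Since $c$ acts on each simple module as a non-zero scalar,
\begin{equation}\label{E:Trace}
 \tr_D(\partial x)=0\qquad\text{for all }x\in\rad H\text{ and all simple modules }D.
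\end{equation}

Let $\mu$ be obtained by adding $2w\ge4$ nodes to the first row of the core of
the block, and let $D=D^\mu$. By Benson's criterion $D$ is a simple
$A$-module. Choose a primitive idempotent $f\in A$ with $fD\ne0$. It has rank
one on~$D$. It kills every other simple $H$-module, because both composition
factors of $H\otimes_AD\cong D\otimes F[\Sn/\An]$ are isomorphic to~$D$. Since
$A$ maps onto $\End(D)$, some $b\in As$ acts on $D$ as the identity. Then
$x=f+fbf$ lies in $\rad H$, but $\tr_D(\partial x)=\tr_D(fbf)=1$. This
contradicts~\eqref{E:Trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
There are $2$-cores of sizes $0$, $1$, $6$ and $3$, and these represent all
classes modulo~$4$. So $F\Sn$ has a block of positive even weight unless
$n\in\{2,3,6\}$. For these three values every block has weight $0$, $1$
or~$3$.
\end{proof}

\end{document}
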